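\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Precession and breakdown of long vortex pairs in coherently coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The precession of two half-vortices bound by a long domain wall in a Rabi-coupled condensate is studied including the inertia of the wall. Momentum conservation in the Gross-Pitaevskii equations fixes the speed $v$ of the vortices through $E(v)=v[\pi\hbar n+P(v)]$, where $E$ and $P$ are the energy and momentum per unit length of the moving wall. This condition replaces the known balance between the Magnus force and the static surface tension, and it is exact for long pairs at any coupling. For nearly equal intra- and inter-component interactions we prove that it has a solution for $\Omega_{\rm R}\le0.2\,\Omega_c$, describing a rotation that is stable at long wavelengths, and that it has none for $\Omega_{\rm R}\ge0.3\,\Omega_c$. Here $\Omega_c$ is the Rabi coupling at which the static wall becomes unstable. Steady precession of long pairs therefore breaks down well before the wall itself does.
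\end{abstract}

\maketitle

\section{Introduction}

A coherent coupling between two Bose-Einstein condensates locks their relative phase. A vortex in one component must then drag a domain wall, across which this phase changes by $2\pi$~\cite{Son}. Such half-vortices form bound pairs~\cite{Kasamatsu}, which are often compared with quarks joined by a string.

The motion of a pair of length $2d$ was determined by Tylutki, Pitaevskii, Recati and Stringari~\cite{Tylutki}. Equating the Magnus force to the surface tension $\sigma_0=2^{3/2}\hbar^{3/2}n\sqrt{\Omega_{\rm R}/m}$, they obtained the precession frequency
\begin{equation}
\Omega_{\rm prec}=-\frac{v_0}{d},\qquad v_0=\frac{\sigma_0}{\pi\hbar n},
\label{old}
\end{equation}
up to a small contribution from the trap. Calderaro {\it et al.}~\cite{Calderaro} treated short pairs and recovered Eq.~(\ref{old}) for long ones. Eto and Nitta~\cite{Eto} corrected the tension by a numerically determined factor. Choudhury and Brand~\cite{Choudhury} used the computed energy of a pinned pair and included hard boundaries. In all these models the force derives from the energy of a wall at rest.

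A moving wall, however, is a different object: it is magnetized and has an effective mass~\cite{Qu,Shamailov}. For $\delta g=g-g_{12}\ll g$ the static wall loses stability at $\hbar\Omega_c=n\,\delta g/3$~\cite{Son}, above which its mass is negative and it decays by snaking~\cite{Gallemi,Ihara}. Yet simulations show walls that end on vortices breaking below $\Omega_c$~\cite{Gallemi}, and rotating pairs breaking near their ends~\cite{Eto}. To our knowledge no criterion for this has been derived.

Here we obtain the precession frequency of a long pair with the motion of the wall fully included. We show that Eq.~(\ref{old}) acquires corrections that survive for $d\to\infty$, and that for $\delta g\ll g$ steady precession ceases between $0.2\,\Omega_c$ and $0.3\,\Omega_c$. The starting point is the pair of two-dimensional Gross-Pitaevskii (GP) equations
\begin{align}
i\hbar\partial_t\psi_{1,2}={}&\Big(-\frac{\hbar^2\nabla^2}{2m}+g|\psi_{1,2}|^2+g_{12}|\psi_{2,1}|^2-\mu\Big)\psi_{1,2}\notag\\
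&-\tfrac12\hbar\Omega_{\rm R}\psi_{2,1},
\label{GP}
\end{align}
with $\delta g>0$. We write $\psi_j=\sqrt{n_j}e^{i\theta_j}$ and $\varphi=\theta_1-\theta_2$. In the ground state $n_1=n_2=n/2$ and $\varphi=0$. The gas is uniform unless stated otherwise.

\section{Macroscopic model}
\label{model}

Consider first an infinite wall parallel to the $x$ axis and moving along $y$ with velocity $V$. Let $e$ be the grand-canonical energy density measured from the ground state. The energy and momentum per unit length are
\begin{equation}
E=\int e\,dy,\qquad P=\hbar\sum_j\int\Big(n_j-\frac n2\Big)\partial_y\theta_j\,dy ,
\end{equation}
and are even and odd in $V$, respectively. The soliton is a stationary point of $E-VP$. Hence
\begin{equation}
\tau(V)\equiv E-VP,\qquad \frac{d\tau}{dV}=-P,\qquad m^*\equiv\frac{dP}{dV},
\label{tau}
\end{equation}
where $m^*$ is the effective mass and $\sigma=\tau(0)$ is the static tension.

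Now let a pair rotate steadily, and take $d$ much larger than the wall width $d_{wall}$ at fixed vortex speed. In a region around one vortex that is large compared with $d_{wall}$ but small compared with $d$, the rotation reduces to a translation. The order parameter there has the form $\psi({\bf r}-{\bf v}t)$, with $\psi=(\psi_1,\psi_2)^T$. It describes a vortex of winding $w=\pm1$ in one component, attached to a semi-infinite wall that we place on the negative $x$ axis. At a large distance $r$ from the vortex, $\psi$ approaches the planar soliton along the wall. Elsewhere the gradients and the deviations of $n_j$ and $\varphi$ from equilibrium are $O(1/r)$. These boundary conditions define the steady end of a long pair, and we use no further information on its structure.

As for other traveling solutions of GP equations~\cite{Jones}, translation invariance gives an integral identity. With ${\bf j}=\hbar\,{\rm Im}(\psi^\dagger\nabla\psi)$, Eqs.~(\ref{GP}) make $\int(e-{\bf v}\cdot{\bf j})\,d^2r$ stationary, so the tensor
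\begin{equation}
T_{ab}=\frac{\hbar^2}{m}{\rm Re}(\partial_a\psi^\dagger\partial_b\psi)-v_aj_b-\delta_{ab}(e-{\bf v}\cdot{\bf j})
\end{equation}
obeys $\partial_aT_{ab}=0$. We integrate over a large square centered on the vortex. The terms without ${\bf v}$ are $O(r^{-2})$ away from the wall. They contribute only where the boundary crosses the wall, giving $E\hat{\bf x}$. The remaining terms combine into a circulation, and we find
\begin{equation}
E\,\hat{\bf x}+({\bf v}\times\hat{\bf z})\oint{\bf j}\cdot d{\bf l}=0 .
\label{balance}
\end{equation}
Write ${\bf j}=\hbar\sum_j[n/2+(n_j-n/2)]\nabla\theta_j$. The first part contributes $\pi\hbar nw$ to the circulation. The second contributes $-P(v_y)$, since the contour crosses the wall in the direction $-\hat{\bf y}$.

Because $E>0$, Eq.~(\ref{balance}) forces $v_x=0$: the vortex moves at right angles to the wall. Setting $v_y=-wv$, we obtain
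\begin{equation}
E(v)=v\,[\pi\hbar n+P(v)],\quad\text{i.e.}\quad \tau(v)=\pi\hbar n\,v .
\label{tip}
\end{equation}
No assumption on $g_{12}/g$ or $\Omega_{\rm R}$ has entered. Geometrically, $v$ is the slope of the tangent drawn to the dispersion curve $E(P)$ from the point $P=-\pi\hbar n$, $E=0$.

A pair with $w=1$ at both ends thus precesses at
\begin{equation}
\Omega_{\rm prec}=-\frac vd
\label{new}
\end{equation}
to leading order in $d_{wall}/d$, and a long vortex-antivortex pair translates at the same speed $v$. As long as $m^*>0$, the function $\tau$ decreases with $V$. The root of Eq.~(\ref{tip}) is then unique and lies strictly below the static estimate $\sigma/\pi\hbar n$.

At weak coupling, eliminating $n_1-n_2$ from the Lagrangian gives the kinetic term $\hbar^2(\partial_t\varphi)^2/4\delta g$. The wall is then a sine-Gordon kink with $\tau\simeq\sigma\sqrt{1-V^2/c_s^2}$, where $c_s^2=n\,\delta g/2m$. The exact static tension is $\sigma=\sigma_0[1-4\hbar\Omega_{\rm R}/3(g+g_{12})n]$~\cite{Kaurov,Choudhury}. Equation~(\ref{tip}) therefore gives
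\begin{equation}
\frac v{v_0}=1-\frac43\,\frac{\hbar\Omega_{\rm R}}{(g+g_{12})n}-\frac8{\pi^2}\,\frac{\hbar\Omega_{\rm R}}{(g-g_{12})n}+O(\Omega_{\rm R}^2).
\label{weak}
\end{equation}
The second correction is due to inertia and is absent from any model based on static energies. It is the larger of the two when $g_{12}>g/4$.

We next examine the stability of the rotation. At wavelengths large compared with $d_{wall}$, each element of the wall is a planar soliton with Lagrangian $-\tau(V)$ per unit length. Let $u(x,t)$ be the displacement of the wall in the frame rotating at $\Omega\equiv\Omega_{\rm prec}$. Its normal velocity is
\[
V=\frac{u_t+\Omega(x+uu_x)}{\sqrt{1+u_x^2}} .
\]
Expand $-\tau(V)\sqrt{1+u_x^2}$ using Eq.~(\ref{tau}). The linear term is a total time derivative, so the straight wall is a solution. The quadratic term is $\frac12m^*u_t^2+\Omega Puu_x-\frac12Eu_x^2$, with coefficients evaluated at $V=\Omega x$. It yields
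\begin{equation}
m^*(u_{tt}+\Omega^2u)=(Eu_x)_x ,
\label{wave}
\end{equation}
which for $\Omega=0$ is the known long-wave equation of a soliton line~\cite{Kamchatnov,Gallemi}.

The boundary conditions follow from Eq.~(\ref{balance}): each end moves normally to the wall at the fixed speed $v$. For an end at $(d+\chi,u)$ this means $u_t+\Omega\chi=0$ and $\chi_t-\Omega u=-\Omega d\,u_x$. Eliminating $\chi$, and setting $u\propto e^{-i\omega t}$ and $\lambda=\omega^2-\Omega^2$, we get
\begin{equation}
-(Eu')'=\lambda m^*u,\qquad \Omega^2d\,u'(\pm d)=\mp\lambda u(\pm d).
\label{modes}
\end{equation}
Multiplying by $u^*$ and integrating shows that $\lambda$ is real, and that $\lambda=0$ only for the translation $u={\rm const}$.

Suppose that $m^*>0$ for all $|V|\le v$, and consider $\lambda<0$. Take $u$ of definite parity with $u(d)=1$. Integrating over $(0,d)$ turns the boundary condition into
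\begin{equation}
\int_0^dm^*u\,dx+\frac{\sigma u'(0)}{|\lambda|}=\frac{E(v)}{\Omega^2d}=\frac{\pi\hbar n+P(v)}{|\Omega|}.
\end{equation}
By the maximum principle, $0<u<1$ on $(0,d)$, and the left side decreases strictly as $|\lambda|$ grows. For even $u$ it is less than $P(v)/|\Omega|$, so there is no root. For odd $u$ the only root is the rigid rotation $u=x/d$, with $\omega=0$. All other modes have $\lambda>0$ and hence real frequencies. The precession is thus stable at long wavelengths whenever the mass is positive along the whole wall.

\section{Analytical results}
\label{results}

It remains to decide when Eq.~(\ref{tip}) can be satisfied. We do this in the limit $\delta g\ll g$, which is relevant to sodium mixtures ($\delta g/g=0.07$~\cite{Gallemi}). The total density is then constant, and the state is described by the spin ${\bf S}=(\cos\eta\cos\varphi,\cos\eta\sin\varphi,\sin\eta)$, with $\sin\eta=(n_1-n_2)/n$. We measure lengths in units of $\hbar/\sqrt{2mn\delta g}$ and define
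\begin{equation}
U=\frac V{c_s},\qquad k^2=\frac{\hbar\Omega_{\rm R}}{n\,\delta g}=\frac{\Omega_{\rm R}}{3\Omega_c}<\frac13 .
\end{equation}
In these variables~\cite{Qu,Gallemi}
\begin{gather}
E-VP=\frac{n\hbar c_s}4\int\big({\bf S}'^2+W-2U\varphi'\sin\eta\big)\,dy,\label{F}\\
W=S_z^2+2k^2(1-S_x).\notag
\end{gather}

A soliton traces a loop on the Bloch sphere through the point ${\bf S}=\hat{\bf x}$, and it obeys the first integral ${\bf S}'^2=W$. Therefore $\tau=\frac12n\hbar c_s{\cal T}$, where
\begin{equation}
{\cal T}=\int\sqrt W\,|d{\bf S}|-U{\cal A},\qquad {\cal A}=\int\sin\eta\,d\varphi .
\label{T}
\end{equation}
Here ${\cal A}$ is the area between the loop and the equator. By Maupertuis' principle the loop is a stationary curve of ${\cal T}$; this isoperimetric view of traveling waves was developed in Ref.~\cite{Alama}. The static wall is the equator, with ${\cal T}=8k$. Equations~(\ref{tau}) and (\ref{tip}) become
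\begin{equation}
{\cal T}(U)=8k-\int_0^U{\cal A}\,dU',\qquad {\cal T}(U)=2\pi U .
\label{tip2}
\end{equation}

By a wall we mean a soliton whose loop, like the static one, has no self-intersections and is symmetric under $S_y\to-S_y$. The local velocity in a rotating pair grows continuously from zero at the center. The relevant walls are therefore those reached from the static one by increasing $U$ continuously. We call this family the {\it branch}, and denote its range by $0\le U<U_{\max}$.

{\it Equation of the loop.}---Project stereographically from $\hat{\bf x}$, setting $X+iY=(S_y+iS_z)/(1-S_x)$, and define
\begin{gather*}
\zeta=(1+X^2+Y^2)^{-1/2},\qquad b=X\zeta,\qquad s=Y\zeta,\\
N=\sqrt{s^2+k^2}.
\end{gather*}
The loop becomes an infinite curve running from left to right, and the equator becomes the line $Y=0$. With $\ell$ the Euclidean arc length, $\sqrt W|d{\bf S}|=4\zeta^3N\,d\ell$. The area element is $4\zeta^4dXdY=4\,db\,ds$. If $\alpha$ is the angle of the tangent with the $X$ axis, the Euler-Lagrange equation reads
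\begin{equation}
H\equiv A(s)\cos\alpha+bB(s)\sin\alpha-\frac N\zeta\frac{d\alpha}{d\ell}=U ,
\label{EL}
\end{equation}
where
\begin{equation}
A=\frac{s(1-3k^2-4s^2)}N,\qquad B=\frac{3k^2+4s^2}N .
\end{equation}
We shall need
\begin{equation}
A'=\frac{k^2(1+k^2)}{N^3}-4N-\frac{4s^2}N .
\label{Aprime}
\end{equation}

By symmetry it suffices to study the half $X>0$, which starts with $\alpha=0$ at $X=0$. Linearizing Eq.~(\ref{F}) near $\hat{\bf x}$ shows that its asymptotic direction satisfies
\begin{equation}
\sin\alpha\cos\alpha=U\sqrt{\sin^2\alpha+k^2},
\label{tail}
\end{equation}
the square root being the decay rate of the tail. If there were no real root, the loop would spiral and intersect itself. Thus, for $U>0$, the curve leaves along one of the roots in $(0,\pi/2)$, and $Y\to+\infty$. Near $\hat{\bf x}$ its direction either stays at the larger root or relaxes monotonically to the smaller one. Negative values of $s$, or a jump in the maximum of $s$, therefore cannot enter from infinity as $U$ varies.

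{\it Maximal velocity.}---At the lowest point of the curve, $\alpha=0$ and $d\alpha/d\ell\ge0$. Equation~(\ref{EL}) then gives
\begin{equation}
A(s)\ge U\quad\text{at the lowest point.}
\label{low}
\end{equation}
For $s\le0$ this would require $4s^2>1-3k^2$, which cannot be reached continuously from the static wall. The whole branch thus lies in the upper hemisphere, so that ${\cal A}<2\pi$. Maximizing $A$ over $s>0$ in Eq.~(\ref{low}), we find
\begin{equation}
U_{\max}\le M(k)=(1-\rho)\sqrt{\frac{\rho-3k^2}{\rho+k^2}},\quad\rho=k\sqrt{2+3k^2}.
\label{M}
\end{equation}
The maximum is attained at $4s^2=\rho-3k^2$. The bound $M$ decreases with $k$ and vanishes at $\Omega_{\rm R}=\Omega_c$.

Since $A\le s/k$, Eq.~(\ref{low}) also shows that the curve lies above the line $Y=kU$. The area below that line gives
\begin{equation}
{\cal A}\ge\frac{2\pi kU}{\sqrt{1+k^2U^2}} .
\label{Alow}
\end{equation}

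{\it Upper barrier.}---The lines $s={\rm const}$ are the hyperbolas $Y=t\sqrt{1+X^2}$, with $t=s/\sqrt{1-s^2}$. Setting $X=\tan\gamma$, one has on them $\tan\alpha=t\sin\gamma$ and
\[
H=(A+sB\sin^2\gamma)\cos\alpha-\frac{sN}{1-s^2}\cos^2\gamma\cos^3\alpha .
\]
Suppose $A\ge0$, so that $s<1/2$. Since $B\ge3N$ and $sA\le N$, we have $2sB\ge t^2A$. Squaring then shows that the first term is at least $A$. Hence, on the whole hyperbola,
\begin{equation}
H\ge C(s)\equiv A(s)-\frac{sN}{1-s^2}.
\end{equation}

Let $\bar s$ be the supremum of $s$ on a wall. The wall touches the hyperbola $s=\bar s$ from below, at a finite point or at infinity. Comparing curvatures in Eq.~(\ref{EL}), or using Eq.~(\ref{tail}) in the latter case, gives
\begin{equation}
C(\bar s)\le U .
\label{barrier}
\end{equation}
Choose any $s_1$ with $U_1\equiv C(s_1)>0$. By continuity, $\bar s$ cannot reach $s_1$ while $U<U_1$. The ratio $C(s)/s$ decreases on $(0,s_1]$, and the area element is $4\,db\,ds$ with $|b|<1$. Therefore
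\begin{equation}
{\cal A}\le8\bar s\le8s_1U/U_1\qquad(U\le U_1).
\label{Aup}
\end{equation}

{\it No steady precession for $\Omega_{\rm R}\ge0.3\,\Omega_c$.}---This is the range $k^2\ge1/10$. We show that ${\cal T}>2\pi U$ on the entire branch.

For $k^2\ge2/15$, use ${\cal A}<2\pi$ and $M\le0.212$ to get
\[
{\cal T}-2\pi U\ge8k-4\pi M>2.92-2.67>0 .
\]

For $1/10\le k^2\le2/15$, take $s_1=0.18$, for which $0<U_1<M$. Use Eq.~(\ref{Aup}) below $U_1$ and ${\cal A}<2\pi$ above it. For all $U\le M$ on the branch,
\begin{equation}
{\cal T}-2\pi U\ge D(k)\equiv8k+(2\pi-4s_1)U_1-4\pi M .
\end{equation}
At $k^2=1/10$ one has $8k>2.529$, $U_1>0.2144$ and $M<0.2897$, so $D>0.08$. Throughout the interval,
\begin{align*}
\frac{dM}{d(k^2)}&\le-3\sqrt{\frac{\rho-3k^2}{\rho+k^2}}<-1.46,\\
\frac{dU_1}{d(k^2)}&=-\frac{s_1}N\Big(3+\frac1{1-s_1^2}\Big)-\frac{U_1}{2N^2}>-2.81,
\end{align*}
with $N$ evaluated at $s_1$. As $4\pi\times1.46>(2\pi-0.72)\times2.81$, $D$ increases with $k$ and stays positive.

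Equation~(\ref{tip}) therefore has no solution in this range. Even the fastest wall of the branch pulls harder than the Magnus force can balance at that speed.

{\it Steady precession for $\Omega_{\rm R}\le0.2\,\Omega_c$.}---Here $k^2\le1/15$, and we take $s_1=0.7k$. Then
\begin{equation*}
U_1=\frac{0.7}{\sqrt{1.49}}\Big(1-4.96k^2-\frac{1.49k^2}{1-0.49k^2}\Big)>0.324 .
\end{equation*}
Equation~(\ref{Aprime}) gives $NA'>0.187$ at $s=s_1$, so $A'$ is positive and decreasing on $[0,s_1]$. We claim that the branch extends to $U=0.32$ with $m^*>0$. On the part of the branch with $0<U\le0.32$ we already know that $0<s<s_1$.

First, $0\le\alpha<\pi/2$ on the half $X>0$. To see this, let $U$ increase from zero. A vertical tangent would first appear at a point where also $d\alpha/d\ell=0$. For $\alpha=-\pi/2$ this contradicts Eq.~(\ref{EL}). For $\alpha=\pi/2$, differentiating Eq.~(\ref{EL}) gives
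\[
\frac N\zeta\frac{d^2\alpha}{d\ell^2}=b\zeta\,[(1-s^2)B'-sB]>0 ,
\]
where we used $B'\ge4s/N$, $B\le4N$ and $1-s^2>N^2$. This is impossible at a maximum of $\alpha$.

Next suppose that $\alpha<0$ between two zeros of $\alpha$. Equation~(\ref{EL}) gives $A\le U$ at the first zero and $A\ge U$ at the second. But $s$ decreases between them, because $Y$ decreases and $X$ increases. This contradicts $A'>0$. Since $\alpha>0$ in the tail, $\alpha\ge0$ everywhere.

Second, the second variation of ${\cal T}$ is positive. It is given by a Sturm-Liouville operator ${\cal L}$ acting on the normal displacement $\delta$, with ${\cal L}\delta=4\zeta^4\delta H$. A rigid shift along $Y$ has $\delta=\cos\alpha>0$. Use $\partial_Ys=(1-s^2)\zeta$, $\partial_Yb=-sb\zeta$ and $\partial_Y\zeta=-s\zeta^2$, and eliminate the curvature with Eq.~(\ref{EL}). The corresponding change of $H$ is
\begin{align}
\frac{\partial_YH}\zeta={}&\big[(1-s^2)A'-c\,(A-U)\big]\cos\alpha+cU(1-\cos\alpha)\notag\\
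&+2sb\Big(A'+\frac{4s^2}N\Big)\sin\alpha ,
\label{jacobi}
\end{align}
where $c=s(1+k^2)/N^2$. The last two terms are non-negative.

By Eq.~(\ref{barrier}), $A(s)-U\le A(\bar s)-C(\bar s)$, and this is at most the value of $sN/(1-s^2)$ at $s_1$. Moreover $c$ increases with $s$ for $s<k$. The square bracket in Eq.~(\ref{jacobi}) is thus positive provided that
\[
(1-s^2)^2NA'>(1+k^2)s^2\quad\text{at }s=s_1 .
\]
The left side exceeds $0.17$ and the right side is below $0.035$. Hence ${\cal L}\cos\alpha>0$.

A non-positive lowest eigenvalue of ${\cal L}$ would have a nodeless eigenfunction. Its scalar product with ${\cal L}\cos\alpha$ would then be both positive and non-positive. No boundary terms arise, since both displacements decay exponentially in $y$ on the sphere. So ${\cal L}$ is positive.

Third, the branch cannot end before $U=0.32$. Positivity of ${\cal L}$ allows a unique local continuation in $U$, by the implicit function theorem. Conversely, consider a sequence of such walls. Their heights at $X=0$ are bounded, so a subsequence converges to a solution of Eq.~(\ref{EL}) with $0\le\alpha\le\pi/2$ and $0\le s\le s_1$. This solution runs to infinity and is again a wall, to which the preceding arguments apply.

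Differentiating $H=U$ along the branch gives ${\cal L}\delta=4\zeta^4$. Therefore $m^*\propto d{\cal A}/dU=\int\delta\,{\cal L}\delta\,d\ell>0$, which proves the claim.

Finally, Eqs.~(\ref{tip2}) and (\ref{Alow}) give
\[
{\cal T}(0.32)<7.68\,k<1.99<2\pi\times0.32 .
\]
Equation~(\ref{tip}) thus has exactly one root, $v<0.32\,c_s$, and $m^*>0$ for all $V\le v$. By Sec.~\ref{model}, the corresponding precession is stable at long wavelengths.

{\it Precession frequency.}---The root can be expanded in $k$. To lowest order, Eq.~(\ref{F}) gives $\eta=U\varphi'$ and $\varphi'=2K/\cosh Ky$, with $K=k/\sqrt{1-U^2}$. On this solution the next terms of the integrand reduce to $U^2(\varphi''^2-\varphi'^4+k^2\varphi'^2\cos\varphi)$. Their integral is $-U^2(56K^3+8k^2K)/3$, so
\[
{\cal T}=8k\sqrt{1-U^2}-\frac{4k^3U^2(8-U^2)}{3(1-U^2)^{3/2}}+O(k^5U^2).
\]
Solving ${\cal T}=2\pi U$, we obtain
\begin{equation}
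\Omega_{\rm prec}=-\frac{v_0}d\Big[1-\frac{8k^2}{\pi^2}-\Big(\frac{64}{3\pi^2}-\frac{96}{\pi^4}\Big)k^4+O(k^6)\Big],
\end{equation}
in agreement with Eq.~(\ref{weak}) for $\delta g\ll g$.

{\it Harmonic trap.}---Equation~(\ref{tip}) is local. For a centered pair in a Thomas-Fermi cloud of radius $R_\perp\gg d_{wall}$, it applies with the density $n(d)=n_0(1-d^2/R_\perp^2)$ at the vortices. Let $\Omega_c^0$ be the critical coupling at the center. In the local density approximation, Eq.~(\ref{tip}) has a solution if
\[
d^2/R_\perp^2\le1-5\,\Omega_{\rm R}/\Omega_c^0,
\]
and it has none if
\[
d^2/R_\perp^2\ge1-\tfrac{10}3\,\Omega_{\rm R}/\Omega_c^0 .
\]

\section{Conclusions}

The speed of the vortices in a long pair is set by the tension $E-vP$ of the moving wall. This lowers the precession frequency at any length. More importantly, for $\delta g\ll g$ it removes the steady solution at a coupling between $0.2\,\Omega_c$ and $0.3\,\Omega_c$, where the static wall is still stable. The mechanism resembles the Walker breakdown of a driven magnetic wall~\cite{Walker}, with the attached vortex playing the role of the drive.

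The result is consistent with the breaking of a wall bounded by a vortex and an antivortex at $0.8\,\Omega_c^0$ in Ref.~\cite{Gallemi}. The fragmentation reported in Refs.~\cite{Tylutki,Eto} occurred at $\hbar\Omega_{\rm R}/n\delta g\simeq0.12$ and $0.14$, also above our bound of $0.1$. Those two simulations did not have $\delta g\ll g$, so that comparison is only indicative.

Equation~(\ref{tip}) is a necessary condition for steady motion. The exclusion of long steady pairs built from the walls defined in Sec.~\ref{results} requires nothing more. Below $0.2\,\Omega_c$ we have established the existence and stability of the rotation within the long-wave theory, but we have not constructed the two-dimensional vortex core. The exact position of the threshold, its value for general $g_{12}$, and the dynamics that follows the breakdown remain open.

\end{document}
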